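\documentclass[a4paper]{article}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\US}{\textsc{Universal Stochastic}\xspace}
\newcommand{\SC}{\textsc{Set Cover}\xspace}
\newcommand{\CSM}{\textsc{Constrained Set Multicover}\xspace}
\newcommand{\NMFL}{\textsc{Non-Metric Facility Location}\xspace}
\newcommand{\Sweep}{\textsc{Sweep}\xspace}
\newcommand{\Greedy}{\textsc{Greedy}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\price}{\mathrm{price}}

\title{Sorting is Enough: an Elementary Proof for\\ Universal Stochastic Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that each of $n$ elements must be mapped in advance to a set containing it. A random group of elements then turns up, and we pay for the sets to which they were mapped. Adamczyk, Grandoni, Leonardi and W\l{}odarczyk proved that the best such mapping can be approximated within a factor $H_n$ in polynomial time, provided that one can compute the probability that the random group meets any given set. Their proofs, and the earlier arguments for submodular costs, depend on submodular function minimization or on convex programming.

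We give a short proof that uses no outside result. The greedy algorithm is supplied with candidate sets by repeatedly sorting the elements, and an induction of a few lines shows that one of the candidates is good enough. The algorithm is deterministic and its ratio is exactly $H_n$. The same argument covers Non-Metric Facility Location and Constrained Set Multicover.
\end{abstract}

\section{Introduction}

A universal algorithm fixes its answer to every possible request before it learns which requests will be made. When the requests are random, it can be compared either with an optimum that sees them in advance, as in Grandoni et al.~\cite{GGLMSS}, or with the best solution that is also fixed beforehand. Adamczyk, Grandoni, Leonardi and W\l{}odarczyk~\cite{AGLW} proposed the second benchmark. Their main theorem says that, against this benchmark, universal set cover can be approximated as well as ordinary set cover.

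They give two proofs. The first solves a configuration LP by the ellipsoid method, separates its dual by submodular minimization, and rounds at random. It yields the ratio $O(\log n)$ \cite[Section~3.1]{AGLW}. The second runs the greedy algorithm, finds each greedy step by a binary search over submodular minimization problems, and applies dual fitting. It yields $H_n=1+\frac12+\dots+\frac1n$ \cite[Appendix~C]{AGLW}. The greedy route is the simplest earlier proof that we know. Its analysis is routine, and its difficulty lies in the cited theorem that submodular functions can be minimized in polynomial time~\cite{GLS,IFF}.

\subsection{Our Results and Techniques}

We prove the theorem, with the ratio $H_n$ and under the same hypothesis, without submodular minimization, linear programming, binary search or randomization. The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:sc}.

\subsubsection{Universal Stochastic Set Cover}

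An instance of \US\SC consists of a universe $U$ of $n$ elements, a collection $\cC$ of $m$ subsets that cover $U$ (repetitions are allowed), costs $c(S)\ge0$ for $S\in\cC$, and a distribution $\pi$ on subsets of $U$. A solution is a mapping $\phi:U\to\cC$ with $u\in\phi(u)$ for all $u$. We wish to minimize
\[
\cost(\phi)=\mathbb{E}_{X\sim\pi}\Big[\sum_{S\in\phi(X)}c(S)\Big],
\qquad\text{where }\phi(X)=\{\phi(u):u\in X\}.
\]
As in~\cite{AGLW}, the only assumption on $\pi$ is that
\[
g_\pi(B)=\mathbb{P}_{X\sim\pi}[X\cap B\ne\emptyset]
\]
can be evaluated in polynomial time. Two standard models have this property.
\begin{itemize}
\item \textbf{Scenario model:} the support of $\pi$ is listed with its probabilities, and $g_\pi(B)$ is a sum over the list.
\item \textbf{Independent activation model:} each $u$ appears independently with a known probability $p_u$, and $g_\pi(B)=1-\prod_{u\in B}(1-p_u)$.
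\end{itemize}

\subsubsection{Overview of the results}

The main result is a deterministic $H_n$-approximation (Theorem~\ref{thm:sc}). It rests on two observations.

\paragraph*{Sorting replaces submodular minimization}
A greedy step needs a set $B$ with a small ratio $f(B)/|B|$, where $f$ is monotone and submodular. We repeatedly sort the elements by load and increase each load by the element's marginal cost in that order. The best prefix ever seen has a nearly optimal ratio (Lemma~\ref{lem:sweep}). The reason is that in each round a set is either a prefix, in which case its load grows quickly, or it is not, in which case its load is already large by comparison with two neighbouring sets.

\paragraph*{The small error costs nothing}
If the optimum maps all elements to one set, we find it by inspection. Otherwise the usual greedy analysis gives $H_{n-1}$ rather than $H_n$, and the difference absorbs the error.

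\medskip
The appendix carries the proof over to the two generalizations for which \cite{AGLW} obtain logarithmic ratios, \NMFL and \CSM. Their other results, such as those on the oracle model, metric facility location and multicut, are not the subject of this paper. We have not tried to optimize the running time.

\subsection{Related work}

The greedy algorithm and its charging argument are those of Chv\'atal~\cite{Chvatal}. Svitkina and Tardos~\cite{ST} used the greedy method with submodular minimization to obtain an $O(\log n)$-approximation for facility location with submodular costs. Chekuri and Ene~\cite{CE} obtained the same ratio for monotone submodular cost allocation by solving and rounding a convex program.

The sorting procedure is not new. Its increments are given by Edmonds' greedy rule~\cite{Edmonds}, and its averaged loads are Frank--Wolfe iterates for the minimum-norm point of the base polytope (see~\cite{Bach,HQC}). For a graphic matroid it is Thorup's greedy tree packing~\cite{Thorup}, and it is a close relative of iterative peeling for densest subgraphs~\cite{Boob,CQT}. The nearest result to Lemma~\ref{lem:sweep} is due to Harb, Yassin and Chekuri~\cite{HYC}, who show that such methods approximate $\min_B f(B)/|B|$ within an additive error. They first prove convergence towards the minimum-norm point and then extract a set from an approximate solution, and the number of rounds depends on the size of the marginal values. Our analysis needs neither step. Its error is multiplicative and its number of rounds depends only on $n$, which is what polynomial time requires here.

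The form of our invariant is borrowed from Kuszmaul and Westover~\cite{KW}. In the variable-processor cup game they bound the total fill of any $k$ cups by a quadratic in $k$, by averaging the bounds for a smaller and a larger set. We use a steeper quadratic, so that it suffices to add or remove one element. The contribution of this paper is to apply such an invariant to submodular ratios and to derive from it an elementary proof of the $H_n$ bound.

\section{Preliminaries}\label{sec:prelim}

We write $A+v$ for $A\cup\{v\}$, $A-v$ for $A\setminus\{v\}$, and $x(A)$ for $\sum_{v\in A}x(v)$. We put $H_0=0$. Call $f:2^V\to\mathbb{R}$ a \emph{cost function} if $f(\emptyset)=0$ and $f$ is monotone and submodular, that is,
\begin{equation}\label{eq:sub}
0\le f(A'+v)-f(A')\le f(A+v)-f(A)\qquad\text{for }A\subseteq A'\subseteq V,\ v\in V\setminus A'.
\end{equation}
Adding the elements of $B$ one at a time shows that $f(A\cup B)\le f(A)+f(B)$ for disjoint $A$ and $B$.

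The next lemma is the starting point of~\cite{AGLW} as well.

\begin{lemma}\label{lem:cost}
For each $S\in\cC$, the function $f_S(B):=c(S)\,g_\pi(B)$ is a cost function. Moreover,
\[
\cost(\phi)=\sum_{S\in\cC}f_S\big(\phi^{-1}(S)\big).
\]
\end{lemma}
\begin{proof}
Clearly $g_\pi(\emptyset)=0$. For $v\notin A$, the difference $g_\pi(A+v)-g_\pi(A)=\mathbb{P}[v\in X,\ X\cap A=\emptyset]$ is nonnegative and cannot increase as $A$ grows. The formula holds because we pay for $S$ exactly when $X$ meets $\phi^{-1}(S)$.
\end{proof}

For $n=1$ the problems in this paper are solved by taking the cheapest options. We therefore assume $n\ge2$ and set
\[
T=n^4,\qquad \gamma=\frac{T}{T-n^2}=1+\frac1{n^2-1}.
\]
Since $H_{n-1}\le n-1$, we have
\begin{equation}\label{eq:slack}
\gamma H_{n-1}\le H_{n-1}+\frac1{n+1}<H_n.
\end{equation}

\section{Universal Set Cover}\label{sec:sc}

Section~\ref{sec:sweep} shows how to find a set of low cost per element. Section~\ref{sec:greedy} uses this inside the greedy algorithm.

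\subsection{Finding a Cheap Set by Sorting}\label{sec:sweep}

Let $f$ be a cost function on a set $V$ of $k$ elements, $1\le k\le n$. The \emph{ratio} of a nonempty set $B\subseteq V$ is $f(B)/|B|$.

\begin{quote}
$\Sweep(V,f)$. Give each $v\in V$ the load $x(v)=0$. Perform $T$ rounds of the following two operations.
\begin{enumerate}
\item Sort $V$ as $v_1,\dots,v_k$ by nondecreasing load, breaking ties arbitrarily. The \emph{prefixes} of this round are $P_i=\{v_1,\dots,v_i\}$ for $0\le i\le k$.
\item For $i=1,\dots,k$, add $f(P_i)-f(P_{i-1})$ to $x(v_i)$.
\end{enumerate}
Among the nonempty prefixes of all rounds, return one of smallest ratio.
\end{quote}

\begin{lemma}\label{lem:sweep}
The ratio $\rho$ of the returned set satisfies $\rho\le\gamma f(B)/|B|$ for every nonempty $B\subseteq V$.
\end{lemma}
\begin{proof}
Let $x_t$ be the loads after $t$ rounds. Loads never decrease. By~\eqref{eq:sub}, an element $v_i\in B$ gains at most $f(B\cap P_i)-f(B\cap P_{i-1})$ in a round. These bounds telescope to $f(B)$, so
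\begin{equation}\label{eq:upper}
x_T(B)\le T f(B).
\end{equation}

For a lower bound, put $F_t(b)=\rho\,b\,(t-n^2+nb)$. We show by induction on $t=0,\dots,T$ that
\begin{equation}\label{eq:lower}
x_t(B)\ge F_t(|B|)\qquad\text{for all }B\subseteq V.
\end{equation}
For $t=0$ the right side is at most $0$. Assume~\eqref{eq:lower} for some $t<T$, and let $B\subseteq V$ have $b$ elements. We must show that $x_{t+1}(B)\ge F_t(b)+\rho b=F_{t+1}(b)$.

If $B$ is a prefix of round $t+1$, then it gains exactly $f(B)\ge\rho b$ in that round, as required. Otherwise some $v\notin B$ precedes some $u\in B$ in the order. Then $x_t(v)\le x_t(u)$, and hence
\[
x_t(B)\ \ge\ \frac{x_t(B-u)+x_t(B+v)}2\ \ge\ \frac{F_t(b-1)+F_t(b+1)}2\ =\ F_t(b)+\rho n .
\]
Since $n\ge b$, the set $B$ already has the required load. This proves~\eqref{eq:lower}.

Together, \eqref{eq:upper} and~\eqref{eq:lower} give $Tf(B)\ge\rho\,|B|\,(T-n^2)$, which is the claim.
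\end{proof}

\subsection{The Greedy Algorithm}\label{sec:greedy}

\begin{quote}
\Greedy. Let $R=U$ be the set of unmapped elements. While $R\ne\emptyset$, run $\Sweep(S\cap R,f_S)$ for each $S\in\cC$ that meets $R$. Choose the set $S$ whose output $P$ has the smallest ratio $f_S(P)/|P|$. Map the elements of $P$ to $S$ and remove them from $R$.
\end{quote}

\begin{lemma}\label{lem:greedy}
Let $\phi$ be the output of \Greedy. For any solution $\phi^*$, with classes $O_S=(\phi^*)^{-1}(S)$,
\[
\cost(\phi)\le\gamma\sum_{S\in\cC}H_{|O_S|}\,f_S(O_S).
\]
\end{lemma}
\begin{proof}
When a step maps $P$ to $S$, set $\price(u)=f_S(P)/|P|$ for each $u\in P$. By Lemma~\ref{lem:cost} and subadditivity, $\cost(\phi)\le\sum_{u\in U}\price(u)$.

Fix $S\in\cC$ and list $O_S$ as $u_1,u_2,\dots$, from the last element mapped by \Greedy to the first, breaking ties arbitrarily. At the start of the step that maps $u_i$, we have $\{u_1,\dots,u_i\}\subseteq S\cap R$. The greedy choice, Lemma~\ref{lem:sweep} and monotonicity give
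\[
\price(u_i)\le\gamma\,\frac{f_S(\{u_1,\dots,u_i\})}{i}\le\gamma\,\frac{f_S(O_S)}{i}.
\]
The classes $O_S$ partition $U$, so summing over $i$ and $S$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:sc}
If $g_\pi$ can be evaluated in polynomial time, then a deterministic polynomial-time algorithm finds a solution to \US\SC that costs at most $H_n$ times as much as an optimal universal solution.
\end{theorem}
\begin{proof}
Return the cheapest among the output of \Greedy and the feasible constant mappings, of which there are at most $m$. Let $\phi^*$ be optimal. If $\phi^*$ is constant, then the returned solution is optimal. Otherwise $|O_S|\le n-1$ for all $S$, and by Lemma~\ref{lem:greedy} and~\eqref{eq:slack} the returned solution costs at most $\gamma H_{n-1}\cost(\phi^*)\le H_n\cost(\phi^*)$.

\Greedy takes at most $n$ steps, each with at most $m$ calls to \Sweep, so there are $O(mn^6)$ evaluations of $g_\pi$. Every load is a signed sum of at most $2T$ values of some $f_S$, so all numbers have polynomial length.
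\end{proof}

\begin{corollary}\label{cor:sc}
\US\SC has a deterministic polynomial-time $H_n$-approximation in both the scenario model and the independent activation model.
\end{corollary}

\appendix

\section{Non-Metric Facility Location}

Here $U$ is a set of $n$ clients, and each client $u$ is mapped in advance to a facility $\phi(u)$. Once $X$ is drawn, we pay an opening cost $o_j\ge0$ for each facility $j\in\phi(X)$ and a connection cost $d(u,\phi(u))\ge0$ for each $u\in X$.

\begin{theorem}
If $g_\pi$ can be evaluated in polynomial time, then \US\NMFL has a deterministic polynomial-time $H_n$-approximation.
\end{theorem}
\begin{proof}
The expected cost of $\phi$ is $\sum_j f_j(\phi^{-1}(j))$, where
\[
f_j(B)=o_j\,g_\pi(B)+\sum_{u\in B}g_\pi(\{u\})\,d(u,j).
\]
Each $f_j$ is a cost function, and Section~\ref{sec:sc} uses no other property of the functions $f_S$ besides polynomial-time evaluation. It therefore applies with one copy of the set $U$ for each facility.
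\end{proof}

\section{Constrained Set Multicover}

Now each element $u$ must be mapped to $r(u)$ distinct members of $\cC$ that contain it. We allow $r(u)=0$ and assume that $u$ lies in at least $r(u)$ members. A solution is thus a family of classes $B_S\subseteq S$ such that each $u$ lies in exactly $r(u)$ classes. Its expected cost is $\sum_S f_S(B_S)$.

\Greedy starts with empty classes. Let $R_S$ consist of those $u\in S\setminus B_S$ that currently lie in fewer than $r(u)$ classes. A step runs $\Sweep(R_S,f_S)$ for every nonempty $R_S$, chooses the set $S$ whose output $P$ has the smallest ratio, and adds $P$ to $B_S$. An element with unmet demand always lies in some $R_S$, so we reach a solution after at most $mn$ steps.

\begin{lemma}\label{lem:multi}
For any solution $(O_S)_{S\in\cC}$, the output of \Greedy costs at most $\gamma\sum_S H_{|O_S|}f_S(O_S)$.
\end{lemma}
\begin{proof}
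Let $(B_S)$ be the output. For each $u$, fix a bijection $\sigma_u$ from $\{S:u\in O_S\}$ to $\{S:u\in B_S\}$ that is the identity on their common members. For $u\in O_S$, say that the pair $(u,S)$ is \emph{settled} in the step that adds $u$ to $B_{\sigma_u(S)}$, and let its price be the ratio chosen in that step. By subadditivity, the output costs at most the total price of all pairs.

We have $u\in R_S$ at the start of every step up to and including the one that settles $(u,S)$. Indeed, the demand of $u$ is still unmet at those times, and $u$ has not joined $B_S$, because either $\sigma_u(S)=S$ or $u$ never joins $B_S$.

Fix $S$ and list $O_S$ as $u_1,u_2,\dots$ in reverse order of settlement. At the start of the step that settles $(u_i,S)$, we have $\{u_1,\dots,u_i\}\subseteq R_S$. By Lemma~\ref{lem:sweep}, this pair has price at most $\gamma f_S(O_S)/i$. Sum over $i$ and $S$.
\end{proof}

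\begin{theorem}
If $g_\pi$ can be evaluated in polynomial time, then \US\CSM has a deterministic polynomial-time $H_n$-approximation.
\end{theorem}
\begin{proof}
Let $S_1,\dots,S_\ell$ be the members of $\cC$ that equal $U$, in nondecreasing order of cost, and let $(O_S)$ be an optimal solution. If $i<j$ and $O_{S_j}=U\ne O_{S_i}$, then exchanging these two classes preserves feasibility and changes the cost by
\[
\big(c(S_i)-c(S_j)\big)\big(g_\pi(U)-g_\pi(O_{S_i})\big)\le0 .
\]
After finitely many exchanges, the sets with $O_S=U$ are exactly $S_1,\dots,S_q$ for some $q\ge0$.

The algorithm tries every $q$ from $0$ to $\min\{\ell,\min_u r(u)\}$. It maps all elements to each of $S_1,\dots,S_q$, deletes these sets, lowers all demands by $q$, and runs \Greedy on the remaining instance, which is still feasible. It returns the cheapest result. For the correct $q$, it pays the same as the optimum on $S_1,\dots,S_q$. The other classes $O_S$ solve the remaining instance and have at most $n-1$ elements each, so Lemma~\ref{lem:multi} and~\eqref{eq:slack} complete the proof.
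\end{proof}

\end{document}
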